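\documentclass[12pt]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pos}{\mathcal{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Op}{\mathrm{O}^{+}(\Lambda)}
\newcommand{\barX}{X_{\overline{k}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
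\newtheorem{remark}[subsubsection]{Remark}

\begin{document}
\title[A short proof of the finiteness of twists]{A short proof of the finiteness of twists of irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takamatsu proved that an irreducible symplectic variety in characteristic $0$ has only finitely many twists split by a given finite field extension. He proved the same for all K3 surfaces except the supersingular ones in characteristic $2$. We give a short proof which uses neither the cone conjecture nor the boundedness of MBM classes. They are replaced by an elementary statement on convex cones in hyperbolic lattices.
\end{abstract}

\maketitle

\section{Introduction}

A variety over a field $k$ is usually not determined by its base change to a finite extension $k'$. The ambiguity is measured by the set
\[
\Tw_{k'/k}(X) \coloneqq \{\, Y \text{ a variety over } k \mid Y_{k'} \simeq X_{k'} \,\}/\text{$k$-isomorphism}
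\]
of twists of $X$. This set can be infinite: there are infinitely many conics over $\Q$ which become $\mathbb{P}^1$ over $\Q(\sqrt{-1})$. The purpose of this paper is to give a simpler proof of the following theorem of Takamatsu \cite[Theorem 1.0.1]{Tak}.

\begin{theorem}[Theorem \ref{mainK3}, Theorem \ref{mainIS}]\label{main}
For every finite field extension $k'/k$, the set $\Tw_{k'/k}(X)$ is finite when $X$ is one of the following varieties over $k$:
\begin{enumerate}
\item a K3 surface, with $\operatorname{char} k \neq 2$;
\item a non-supersingular K3 surface, with $\operatorname{char} k = 2$;
\item an irreducible symplectic variety, with $\operatorname{char} k = 0$.
\end{enumerate}
\end{theorem}

The proof in \cite{Tak} finds a polarization of bounded degree on every twist, and then counts such polarizations by means of the cone conjecture over non-closed fields. For K3 surfaces, that conjecture was proved by Bright--Logan--van Luijk \cite{BLvL}. In case (3), Takamatsu establishes it for both the movable cone and the nef cone. This requires the Coxeter structure of the Galois-fixed part of the Weyl group and the descent of birational models. It also requires the Amerik--Verbitsky bound on the squares of MBM classes \cite{AV17,AV20}, which comes from homogeneous dynamics, and a separate argument for $b_2 \leq 4$. The extension to singular symplectic varieties in \cite{FLTZ} likewise relies on the cone conjecture and on this bound.

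Our proof starts from the fact that a twist is a quotient by a finite group of semilinear automorphisms, so that it suffices to count conjugacy classes of finite subgroups. This point of view is classical (cf.\ \cite{BS}). It was used for real forms by Degtyarev--Itenberg--Kharlamov \cite[Appendix D]{DIK} and by Cattaneo--Fu \cite{CF}, whose argument is the closest to ours. Cattaneo--Fu obtain finite generation and the finiteness of conjugacy classes from the cone conjecture. Totaro \cite{Tot}, Kurnosov--Yasinsky \cite{KY} and Kikuta \cite{Kik} derive such properties through hyperbolic geometry, again starting from the cone conjecture. We observe that much less is needed.

\begin{prop}[Proposition \ref{key}]\label{introkey}
Let $\Lambda$ be a lattice of signature $(1,\rho-1)$, and let $A$ be a non-empty convex subcone of its positive cone $\pos$. If the $\Op$-translates of $A$ are locally finite in $\pos$, then the stabilizer of $A$ is finitely generated and has finitely many conjugacy classes of finite subgroups.
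\end{prop}

Nothing is assumed here about the walls of $A$, or about its shape near the boundary of $\pos$. The proof uses the classical thick--thin decomposition, as in the theory of geometrically finite groups \cite{Bow}. We construct this decomposition directly from Hermite's inequality. Local finiteness controls the thick part of $A$. The cusps are then controlled as well, because $A$ cannot enter a horoball without crossing its boundary, which lies in the thick part.

Apart from standard facts, we use two geometric results, both over algebraically closed fields. The first is the Torelli theorem, in the group-theoretic forms of \cite{LM} and \cite{Mar}, on which \cite{Tak} also rests. The second, needed only in case (3), is the finiteness of ample models of Birkar--Cascini--Hacon--McKernan \cite{BCHM}, which we apply as Hassett--Tschinkel did in \cite{HT}. The cone conjecture is not used over any field, no polarization has to be bounded, and there is no case distinction on $b_2$. We do not treat the further results of \cite{Tak}, such as the uniform bounds.

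Section \ref{prelim} contains the proof of Proposition \ref{introkey} and the resulting criterion for the finiteness of twists. We verify the criterion for K3 surfaces in Section \ref{surfaces}, and for irreducible symplectic varieties in Section \ref{symplectic}.

\section{Preliminaries}\label{prelim}

\subsection{Definitions and standard facts}\label{facts}

A \emph{K3 surface} over $k$ is a smooth projective geometrically connected surface $X$ with trivial canonical bundle and $H^1(X,\oo_X)=0$. It is \emph{supersingular} if $\barX$ has Picard rank $22$. In characteristic $0$, an \emph{irreducible symplectic variety} is a smooth projective variety $X$ such that $\barX$ is simply connected and $H^0(X,\Omega^2_X)$ is spanned by an everywhere non-degenerate form.

Let $X$ be a variety of either kind, of dimension $2n$. We use the following standard facts (see \cite{Huy16} and \cite[Section 1]{Huy99}).
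\begin{enumerate}
\item[(i)] We have $H^1(X,\oo_X)=H^0(X,T_X)=0$, so the Picard scheme and the automorphism scheme of $X$ are \'etale over $k$. Thus $\Pic$ and $\Aut$ do not change under extensions of separably closed fields. The automorphisms fixing an ample line bundle form an \'etale group scheme of finite type. Hence $\Aut(\barX)$ acts on $\Pic(\barX)$ with finite kernel.
\item[(ii)] The group $\Pic(\barX)$ is a lattice of signature $(1,\rho-1)$ under the intersection form, respectively the Beauville--Bogomolov form. Ample classes have positive square. There is a constant $c>0$ such that the self-intersection number of any class $x$ is $x^{2n}=c\,(x,x)^n$.
\end{enumerate}
In characteristic $0$, the variety $\barX$ is defined over the algebraic closure of a finitely generated field, and we embed this closure in $\CC$. By (i), the Picard group, the ample cone and the automorphism group of $\barX$ are those of the resulting complex variety. The Beauville--Bogomolov form is defined through this identification.

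\subsection{Hyperbolic lattices}

Let $\Lambda$ be an integral lattice of signature $(1,\rho-1)$. Let $\pos$ be a connected component of $\{x\in\Lambda_\R \mid (x,x)>0\}$, and let $\Op$ be the group of isometries of $\Lambda$ preserving $\pos$. Put $\HH\coloneqq\{x\in\pos \mid (x,x)=1\}$. A subset of $\HH$ is \emph{bounded} if it is relatively compact.

To $x\in\HH$ we attach Hermite's majorant
\[
Q_x(v)\coloneqq 2(x,v)^2-(v,v).
\]
Complete $x$ to a basis of $\Lambda_\R$ with Gram matrix $\mathrm{diag}(1,-1,\dots,-1)$. In this basis $Q_x$ is the sum of the squares of the coordinates. So $Q_x$ is positive definite, its determinant on $\Lambda$ is $\lvert\disc\Lambda\rvert$, and
\begin{equation}\label{CS}
(v,w)^2\leq Q_x(v)\,Q_x(w) \qquad (v,w\in\Lambda_\R).
\end{equation}

For $x$ in a bounded set $D$, the forms $Q_x$ lie between two fixed positive definite forms. Since $Q_{\gamma x}(\gamma v)=Q_x(v)$, an element $\gamma\in\Op$ with $\gamma D\cap D\neq\emptyset$ sends a fixed basis of $\Lambda$ into a fixed finite set. Therefore
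\begin{equation}\label{proper}
\{\gamma\in\Op \mid \gamma D\cap D\neq\emptyset\} \text{ is finite.}
\end{equation}

The \emph{chambers} of a set of reflections in $\Op$ are the connected components of the complement of their mirrors in $\pos$.

\begin{lemma}\label{chambers}
A bounded set $D\subset\HH$ meets only finitely many chambers.
\end{lemma}

\begin{proof}
Enlarge $D$ so that it is connected. By \eqref{proper}, it meets only finitely many mirrors, and it lies on one side of each of the others. A chamber is determined by the side of each mirror on which it lies.
\end{proof}

Let $I$ be the set of primitive isotropic vectors of $\Lambda$ in the closure of $\pos$; it may be empty. For $0<\varepsilon\leq 1/2$, define the horoballs and the thick part by
\[
U_e\coloneqq\{x\in\HH \mid (x,e)<\varepsilon\} \quad (e\in I), \qquad T\coloneqq\HH\setminus\bigcup_{e\in I}U_e .
\]
Note that $(x,e)>0$, that $Q_x(e)=2(x,e)^2$, and that $\gamma U_e=U_{\gamma e}$ for $\gamma\in\Op$. The next lemma is classical reduction theory, and we include its proof.

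\begin{lemma}\label{cusps}
\begin{enumerate}
\item The open sets $U_e$ are pairwise disjoint, and a bounded set meets only finitely many of them.
\item There is a bounded set $D_0\subset\HH$ with $T\subset\Op\, D_0$.
\item A subgroup $P\subset\Op$ fixing some $e\in I$ is finitely generated and has finitely many conjugacy classes of finite subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\in U_e$, then $Q_x(e)<1$. For $x$ in a bounded set, this leaves finitely many $e$. If $x\in U_e\cap U_{e'}$, then the integer $(e,e')$ vanishes by \eqref{CS}. Totally isotropic subspaces of $\Lambda_\R$ have dimension at most $1$, so $e=e'$.

(2) Let $x\in T$. Then $Q_x(v)\geq 2\varepsilon^2$ for all non-zero $v\in\Lambda$. For isotropic $v$ this follows from the definition of $T$, and otherwise $Q_x(v)\geq\lvert(v,v)\rvert\geq 1$. By Hermite's inequality for positive definite forms (see \cite[Chapter 12]{Cas}), $\Lambda$ has a basis $v_1,\dots,v_\rho$ with
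\[
Q_x(v_1)\cdots Q_x(v_\rho)\leq c_\rho\det Q_x=c_\rho\lvert\disc\Lambda\rvert ,
\]
where $c_\rho$ depends only on $\rho$. Hence $Q_x(v_i)\leq R$ for a constant $R$ independent of $x$. By \eqref{CS},
\[
\lvert(v_i,v_j)\rvert\leq R \qquad\text{and}\qquad (x,v_i)^2\leq R .
\]
The first bound leaves finitely many Gram matrices. Two bases with the same Gram matrix differ by an element of $\mathrm{O}(\Lambda)=\pm\Op$. So, after moving $x$ and its basis by $\Op$, we may assume that the basis belongs to a fixed finite list. The second bound then confines $x$ to a bounded set.

(3) The lattice $e^\perp/\Z e$ is negative definite, so the kernel $L$ of the action of $P$ on it has finite index in $P$. Consider the homomorphism
\[
L\to\Hom(e^\perp,\Z e), \qquad g\mapsto (g-1)|_{e^\perp}.
\]
Suppose that $g$ is in its kernel, and take $v\in\Lambda$ with $(v,e)\neq0$. Then $gv-v$ is orthogonal to $e^\perp$, so $gv=v+te$ for some $t$. From $(gv,gv)=(v,v)$ we get $t=0$, so $g=1$. Thus $L$ is free abelian of finite rank, and $P$ is finitely generated.

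A finite subgroup of $P$ is a complement to $L$ in one of the finitely many groups $P'$ with $L\subset P'\subset P$. Up to conjugation by $L$, the complements in such a $P'$ are classified by the finite group $H^1(P'/L,L)$.
\end{proof}

\begin{definition}
A cone $A\subset\pos$ \emph{has locally finite translates} if every bounded subset of $\HH$ meets only finitely many distinct cones of the form $\gamma A$ with $\gamma\in\Op$.
\end{definition}

\begin{prop}\label{key}
Let $A\subset\pos$ be a non-empty convex cone with locally finite translates. Then its stabilizer $S\subset\Op$ is finitely generated and has finitely many conjugacy classes of finite subgroups.
\end{prop}

\begin{proof}
The set $Z\coloneqq A\cap\HH$ is connected and $S$-stable. Fix $x_0\in Z$. Since $Q_{x_0}$ has a positive minimum on $\Lambda\setminus\{0\}$, we can choose $\varepsilon$ so small that $x_0\in T$. Take $D_0$ as in Lemma \ref{cusps} (2), and let $\gamma_1A,\dots,\gamma_mA$ be the translates of $A$ which meet $D_0$. Choose a bounded open set $D\subset\HH$ containing all the sets $\gamma_i^{-1}D_0$, and put
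\[
I_0\coloneqq\{e\in I\mid U_e\cap D\neq\emptyset\},\qquad
\Phi\coloneqq\{s\in S\mid sD\cap D\neq\emptyset\}.
\]
Both sets are finite, by Lemma \ref{cusps} (1) and \eqref{proper}. We claim that
\begin{equation}\label{cover}
Z\subset S\,\Omega, \qquad\text{where } \Omega\coloneqq D\cup\bigcup_{e\in I_0}U_e .
\end{equation}

Let $x\in Z\cap T$, and choose $\gamma\in\Op$ with $\gamma x\in D_0$. Then $\gamma A=\gamma_iA$ for some $i$, so $\gamma_i^{-1}\gamma$ lies in $S$ and sends $x$ into $D$. Thus $Z\cap T\subset SD$. Now suppose that $Z$ meets a horoball $U_e$. As $Z$ is connected and $x_0\notin U_e$, it contains a boundary point $y$ of $U_e$. The horoballs are open and disjoint, so $y\in T$. Hence $sy\in D$ for some $s\in S$. Since $D$ is open, it meets $sU_e=U_{se}$. So $se\in I_0$ and $sU_e\subset\Omega$. This proves \eqref{cover}.

Let $F\subset S$ be a finite subgroup. By convexity, the $F$-invariant vector $\sum_{g\in F}gx_0$ lies in $A$, so $F$ fixes a point of $Z$. After conjugating $F$, we may assume by \eqref{cover} that this point lies in $\Omega$. If it lies in $D$, then $F\subset\Phi$. If it lies in $U_e$ with $e\in I_0$, then $F$ is contained in the stabilizer $S_e$ of $e$, because the horoballs are disjoint. By Lemma \ref{cusps} (3), only finitely many conjugacy classes occur.

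Finally, let $S'$ be the subgroup generated by $\Sigma\coloneqq\{s\in S\mid s\Omega\cap\Omega\neq\emptyset\}$. The open sets $S'\Omega$ and $(S\setminus S')\Omega$ are disjoint and cover the connected set $Z$. Every $s\Omega$ with $s\in S$ meets $Z$, so $S'=S$. If $s\in\Sigma\setminus\Phi$, then $sU_e$ or $s^{-1}U_e$ meets $\Omega$ for some $e\in I_0$, and hence $se\in I_0$ or $s^{-1}e\in I_0$. So $\Sigma$ is contained in the union of $\Phi$ and finitely many cosets of the groups $S_e$ with $e\in I_0$. These groups are finitely generated by Lemma \ref{cusps} (3), and therefore so is $S$.
\end{proof}

\subsection{A criterion for the finiteness of twists}

From now on, $X$ is as in Subsection \ref{facts} and $\Lambda=\Pic(\barX)$. We write $A$ for the ample cone of $\barX$, choose $\pos$ to contain $A$, and let $S\subset\Op$ be the stabilizer of $A$.

\begin{prop}\label{criterion}
Assume that
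\begin{enumerate}
\item[(a)] the image of $\Aut(\barX)$ has finite index in $S$, and
\item[(b)] the cone $A$ has locally finite translates.
\end{enumerate}
Then $\Tw_{k'/k}(X)$ is finite for every finite extension $k'/k$.
\end{prop}

\begin{proof}
By Proposition \ref{key}, (a) and (i), the group $\Aut(\barX)$ is finitely generated. So by (i) there is a finite Galois extension $K/k$ with $\Aut(X_K)=\Aut(\barX)$ and $\Pic(X_K)=\Lambda$. We may assume that $K$ contains the maximal separable subextension $k''$ of $k'/k$.

Let $G$ be the group of all automorphisms of $X_K$ \emph{as a $k$-scheme}. It acts on $H^0(X_K,\oo_{X_K})=K$ with kernel $\Aut(X_K)$, which therefore has finite index in $G$. It also acts on $\Lambda$, preserving ampleness and intersection numbers. For $g\in G$ and $x\in A$, the positive numbers $(gx,gx)$ and $(x,x)$ have the same $n$-th power by (ii), so they are equal. As $A$ is open, $g$ acts by an isometry.

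We obtain a homomorphism $G\to S$. Its kernel is finite by (i), and its image has finite index by (a). By Proposition \ref{key}, the finite subgroups of $S$ fall into finitely many orbits under conjugation by $S$, hence also under conjugation by the image of $G$. Each of them has finite preimage in $G$. It follows that $G$ has finitely many conjugacy classes of finite subgroups.

Now let $Y\in\Tw_{k'/k}(X)$. Then $Y$ is projective, and the $k$-scheme of isomorphisms from $Y$ to $X$ is \'etale, since over $k'$ it becomes the automorphism scheme of $X_{k'}$. Its $k'$-points are thus defined over $k''$, and so $Y_K\simeq X_K$. Such an isomorphism carries the action of $\Gal(K/k)$ on $Y_K$ to a finite subgroup $F_Y\subset G$, and $Y\simeq X_K/F_Y$ over $k$. Conjugate subgroups of $G$ have $k$-isomorphic quotients, so there are only finitely many possibilities for $Y$.
\end{proof}

\section{The case of K3 surfaces}\label{surfaces}

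We use the following form of the Torelli theorem.

\begin{theorem}\label{torelliK3}
Let $X$ be a K3 surface over an algebraically closed field. If the characteristic is $2$, assume that $X$ is not supersingular. Then the image of $\Aut(X)$ has finite index in $S$.
\end{theorem}

In characteristic $0$ this is due to Pjatecki\u{\i}-\v{S}apiro and \v{S}afarevi\v{c} (see \cite[Chapter 15, Section 2]{Huy16}). In positive characteristic it is \cite[Theorem 6.1 (1)]{LM}. For characteristic $2$, see Remark 6.2 and the last paragraph of that paper. For the crystalline Torelli theorem in characteristic $3$, see also \cite{BL}.

\begin{theorem}\label{mainK3}
Theorem \ref{main} holds in cases \textup{(1)} and \textup{(2)}.
\end{theorem}

\begin{proof}
We apply Proposition \ref{criterion}. Condition (a) is Theorem \ref{torelliK3}. The ample cone is a chamber for the reflections in the classes of square $-2$ \cite[Chapter 8, Section 2]{Huy16}. These classes are permuted by $\Op$, so every translate of $A$ is a chamber too. Thus (b) follows from Lemma \ref{chambers}.
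\end{proof}

\section{The case of irreducible symplectic varieties}\label{symplectic}

\subsection{Birational automorphisms}

In this subsection, $X$ is an irreducible symplectic variety over $\CC$. A birational self-map of $X$ is an isomorphism in codimension $1$, and it induces an element of $\Op$. Let $B\subset\Op$ be the image of $\Bir(X)$. Let $M$ be the interior of the movable cone of $X$; it contains $A$ and is $B$-stable. Markman deduced the following from Verbitsky's global Torelli theorem. (When $\rho=1$, and in particular when $b_2=3$, the statement is trivial.)

\begin{theorem}[{\cite[Theorem 6.18, Lemmas 6.22 and 6.23]{Mar}}]\label{torelliIS}
There is a subgroup $W\subset\Op$, generated by reflections and normalized by $B$, with the following properties.
\begin{enumerate}
\item The group $WB$ has finite index in $\Op$.
\item The cone $M$ is a chamber for the reflections in $W$, and $W$ acts simply transitively on the chambers.
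\end{enumerate}
\end{theorem}

We also need the finiteness of ample models.

\begin{theorem}[{\cite[Corollary 1.1.5]{BCHM}}]\label{models}
Let $V$ be a smooth complex projective variety. Let $E_1,\dots,E_r$ be effective $\Q$-divisors and $H$ a general ample $\Q$-divisor such that all the pairs $(V,H+E_i)$ are klt. As $\Delta$ ranges over the convex hull of the divisors $H+E_i$, only finitely many rational maps from $V$, up to isomorphism of the target, occur as the ample model of $K_V+\Delta$.
\end{theorem}

The following consequence was observed by Hassett--Tschinkel \cite{HT}.

\begin{lemma}\label{birfinite}
A bounded set $D\subset\HH$ meets only finitely many distinct cones $bA$ with $b\in B$.
\end{lemma}

\begin{proof}
The set $D$ lies in the convex hull of finitely many rational classes $d_1,\dots,d_r\in\pos$. Choose a rational ample class $h$ so small that $d_i-h\in\pos$ for all $i$. Rational classes in $\pos$ are big by \cite[Corollary 3.10 and the erratum]{Huy99}, so $d_i-h$ is the class of an effective $\Q$-divisor $E_i$. Represent $h$ by a general ample $\Q$-divisor $H$, and take a rational number $t>0$ so small that all the pairs $(X,tH+tE_i)$ are klt.

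Suppose that $f\in\Bir(X)$ and that $f^*A$ meets $D$. Then $f^*A$ contains the class of some $\Delta$ in the convex hull of the divisors $tH+tE_i$. Since $K_X=0$, the divisor $f_*(K_X+\Delta)$ is ample. As $f$ is an isomorphism in codimension $1$, it is the ample model of $K_X+\Delta$. By Theorem \ref{models}, there are finitely many such $f$ up to composition with automorphisms of the target. Such a composition does not change $f^*A$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{mainIS}
Theorem \ref{main} holds in case \textup{(3)}.
\end{theorem}

\begin{proof}
The conditions of Proposition \ref{criterion} involve only $\Lambda$, $A$ and $\Aut(\barX)$. By Subsection \ref{facts}, it suffices to check them for $X$ over $\CC$. Take $W$ as in Theorem \ref{torelliIS}.

(a) The group $S\cap WB$ has finite index in $S$. Let $wb$ be an element of it, with $w\in W$ and $b\in B$. Then $A=wbA\subset M\cap wM$, so $w=1$. Hence $b=f^*$ for a birational map $f$ which pulls an ample line bundle back to an ample line bundle. Being an isomorphism in codimension $1$, the map $f$ identifies their section rings, so it is an automorphism. Thus the image of $\Aut(X)$ contains $S\cap WB$.

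(b) Write $\Op=\bigcup_{i=1}^{N}g_iWB$, and let $D\subset\HH$ be bounded. If $g_iwbA$ meets $D$, then the chamber $wM\supset wbA$ meets $g_i^{-1}D$. By Lemma \ref{chambers} and simple transitivity, this leaves finitely many pairs $(i,w)$. For each of them, $bA$ meets the bounded set $(g_iw)^{-1}D$. By Lemma \ref{birfinite}, this leaves finitely many cones $bA$.
\end{proof}

\begin{remark}
The argument also shows that the automorphism group of a complex projective irreducible symplectic variety is finitely generated and has finitely many conjugacy classes of finite subgroups. These results of Cattaneo--Fu \cite{CF} are thus obtained without the cone conjecture.
\end{remark}

\end{document}
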